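\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\renewcommand{\arraystretch}{1.4}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{The finest gradings of code algebras and axial algebras}
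\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castillo-Ramirez and McInroy classified the code axial algebras whose small idempotents have a $\Z_2$-graded fusion law, and found a $\Z_2 \times \Z_2$-graded family. We determine all abelian group gradings of the fusion law of a semisimple small idempotent in an arbitrary non-degenerate code algebra. The finest grading group is always an elementary abelian $2$-group. Every rank occurs, already for constant structure parameters, and in the setting of the earlier classification the largest rank for a codeword of weight $d$ is $\frac12 \log_2 d + O(1)$. We also show that every finite abelian group is the finest grading group of a simple primitive axial algebra, and that the algebra can be chosen to have a Frobenius form exactly when the group is an elementary abelian $2$-group.
\end{abstract}

\maketitle

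\section{Introduction}

Axial algebras, defined by Hall, Rehren and Shpectorov \cite{HRS}, and code algebras, defined by Castillo-Ramirez, McInroy and Rehren \cite{CMR}, are two classes of commutative non-associative algebras modelled on vertex operator algebras. An axial algebra is generated by primitive semisimple idempotents whose eigenspaces multiply according to a fusion law. Its link with group theory comes from gradings: if the law is graded by an abelian group $T$, then each axis turns the characters of $T$ into automorphisms. All the abelian gradings attached to a semisimple idempotent $e$ factor through a finest one \cite{DPSV}, whose group we denote by $\Gamma(e)$.

A code algebra $A_C$ is built from a binary linear code $C$ of length $n$. It is spanned by orthogonal idempotents $t_1, \dots, t_n$ and by vectors $e^\beta$, one for each non-constant codeword $\beta$, and its product depends on structure parameters $a_{i,\beta}$, $b_{\beta,\gamma}$ and $c_{i,\beta}$. A codeword $\alpha$ gives rise to \emph{small idempotents}
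\[
e = \lambda \sum_{i \in \supp(\alpha)} t_i + \mu e^\alpha .
\]

Castillo-Ramirez and McInroy \cite{CM19} studied these when $C$ is projective and spanned by the conjugates of $\alpha$, and the parameters are suitably regular. Their main result \cite[Theorem 6.1]{CM19} decides whether the fusion law has a non-trivial $\Z_2$-grading. For $|\alpha| = 2$ they also gave a sufficient condition for a $\Z_2 \times \Z_2$-grading, and they later computed the resulting Miyamoto groups \cite{CM21}. Outside code algebras, cyclic gradings of every order occur in the medial isospectral algebras of Krasnov and Tkachev \cite{KT} (see also \cite{T}), and Whybrow \cite{W} treated graded $2$-generated axial algebras with three eigenvalues. Most known examples, however, are graded by $\Z_2$ (see \cite{GS}).

In this paper we compute the whole group $\Gamma(e)$ for small idempotents, and we determine which groups occur. Our first result needs no projectivity, conjugacy or regularity, and it allows eigenvalues to coincide. Let $C_0 := C \cap \{\0, \1, \alpha, \alpha^c\}$. For $\beta \notin C_0$, let $\Sigma_\beta$ be the set of eigenvalues of $e$ on $\langle e^\beta, e^{\alpha+\beta} \rangle$. For $\beta \in C_0$, let $\Sigma_\beta$ be the set of eigenvalues on the span of the remaining basis vectors. Put
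\[
K := \langle \beta + \gamma : \Sigma_\beta \cap \Sigma_\gamma \neq \emptyset \rangle \leq C.
\]

\begin{maintheorem}\label{A}
Let $e$ be a semisimple small idempotent in a non-degenerate code algebra $A_C$. Then $\Gamma(e) \cong C/K$, except in the following two cases, where $\Gamma(e) \cong C/K \times \Z_2$.
\begin{enumerate}
\item[$1.$] $|\alpha| = 1$, $C = \{\0, \1, \alpha, \alpha^c\}$ and $\lambda = -\frac12$.
\item[$2.$] $|\alpha| = 2$, and the transposition of $\supp(\alpha)$ lifts to an automorphism of $A_C$ which is a scalar on each eigenspace of $e$.
\end{enumerate}
In particular, $\Gamma(e)$ is an elementary abelian $2$-group.
\end{maintheorem}

In \cite{CM19}, eigenvectors of different types are kept apart even if their eigenvalues agree. Theorem \ref{finest} covers this convention as well, and gives the following refinement of their classification.

\begin{maintheorem}\label{B}
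Let $C$ be projective, let the parameters be $\alpha$-regular, and let $\Gamma$ be the finest grading group of a semisimple small idempotent for the labelling of \cite{CM19} \textup{(}see Definition $\ref{regular}$\textup{)}.
\begin{enumerate}
\item[$1.$] Suppose that $|\alpha| = 2$ and $C$ is a direct sum of even weight codes of length $m \geq 3$. Then $\Gamma \cong \Z_2 \times \Z_2$ if the parameters are invariant under the transposition of $\supp(\alpha)$, and $\Gamma \cong \Z_2$ otherwise.
\item[$2.$] Suppose that $|\alpha| > 2$ and let $D := \proj_\alpha(C)$. Then
\[
\Gamma \cong D/D_0, \quad \text{where } D_0 := \langle \1,\ x+y : x, y \in D,\ |x| = |y| \rangle .
\]
Moreover, $|\alpha| \geq \frac23 (|\Gamma|-1)(2|\Gamma|-1)$.
\end{enumerate}
\end{maintheorem}

The criterion of \cite{CM19} for $|\alpha| > 2$ amounts to $D_0 \neq D$. Theorem \ref{B} does not by itself say that $D/D_0$ can be larger than $\Z_2$. There is also the task, left open in \cite[Section 6]{CM19}, of extending a given $D$ to a projective code spanned by the conjugates of $\alpha$. We show that the extension always exists, and that the bound in Theorem \ref{B} is sharp to within a factor of three.

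\begin{maintheorem}\label{C}
Let $k \geq 1$ and $d = 2(2^k-1)(2^{k+1}-1)$. There is a simple real code algebra, with constant structure parameters and a positive definite Frobenius form, which is an axial algebra generated by conjugate small idempotents $e$ with
\[
|\alpha| = d \qquad \text{and} \qquad \Gamma(e) \cong \Z_2^k .
\]
No larger rank is possible for this weight in Theorem $\ref{B}$. For an arbitrary weight $d > 2$, the largest rank $\rho(d)$ which occurs there satisfies
\[
\tfrac12 \log_2 d - 6 < \rho(d) \leq \tfrac12 \log_2 d + \tfrac12 .
\]
\end{maintheorem}

By Theorem \ref{A}, other groups require a different construction. Replacing the binary code by an abelian group of odd order, we obtain them all.

\begin{maintheorem}\label{D}
Let $T$ be a finite abelian group. There is a finite-dimensional simple complex axial algebra, generated by conjugate primitive axes $e$, with $\Gamma(e) \cong T$. There is such an algebra with a Frobenius form if and only if $T$ is an elementary abelian $2$-group.
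\end{maintheorem}

Section \ref{sec:background} fixes notation. In Section \ref{sec:eigen} we decompose a code algebra with respect to a small idempotent, and in Section \ref{sec:finest} we prove Theorem \ref{A}. Regular parameters and Theorem \ref{B} are the subject of Section \ref{sec:regular}. The examples for Theorem \ref{C} are built in Section \ref{sec:examples}, and Theorem \ref{D} is proved in Section \ref{sec:abelian}.

\section{Background}\label{sec:background}

All algebras are finite-dimensional and commutative, over a field $\F$ of characteristic other than $2$. Associativity is not assumed.

\subsection{Binary linear codes}

A \emph{code} of length $n$ is a subspace $C$ of $\F_2^n$. We write $|\beta|$ for the weight of a word, $\beta \cap \gamma$ for $\supp(\beta) \cap \supp(\gamma)$, and $\beta^c$ for $\1 + \beta$, and we set $C^* := C \setminus \{\0, \1\}$. Terms involving complements are to be omitted when $\1 \notin C$. The \emph{conjugates} of a word are its images under the group $\Aut(C)$ of coordinate permutations preserving $C$.

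The code $C$ is \emph{projective} if its $n$ coordinate functions are non-zero and distinct. Restricting the codewords to $\supp(\alpha)$, for $\alpha \in C^*$, gives a code $\proj_\alpha(C)$. It contains $\1$, and it is projective whenever $C$ is.

\subsection{Axial algebras}

Let $A = \bigoplus_{x \in \cF} A_x$ be a decomposition of an algebra into non-zero subspaces, called \emph{parts}. Its \emph{fusion law} is defined by putting $z \in x \star y$ when $A_x A_y$ has non-zero projection to $A_z$. A \emph{grading} by an abelian group $T$ is a map $\gr \colon \cF \to T$ with $\gr(z) = \gr(x)\gr(y)$ whenever $z \in x \star y$. Equivalently, it is a $T$-grading of the algebra in which every part is homogeneous. We call $\gr(x)$ the \emph{degree} of $A_x$. Note that a non-zero homogeneous idempotent has degree $1$.

Every grading factors uniquely through the \emph{finest grading group} $\Gamma$, which is the abelian group with generators $g_x$, for $x \in \cF$, and relations $g_x g_y = g_z$, for $z \in x \star y$ \cite[Proposition 3.2]{DPSV}. We are using the smallest law which the decomposition obeys. Enlarging the sets $x \star y$ replaces $\Gamma$ by a quotient.

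A non-zero idempotent $e$ is \emph{semisimple} if $\ad_e \colon v \mapsto ev$ is diagonalisable over $\F$. In this case $\Gamma(e)$ is the finest grading group of its eigenspace decomposition. If also the $1$-eigenspace is $\langle e \rangle$, then $e$ is a \emph{primitive axis}. An \emph{axial algebra} is an algebra generated by primitive axes obeying a common fusion law. In our examples the generating axes are \emph{conjugate}, meaning that they lie in one orbit of $\Aut(A)$, so their laws are equal.

A \emph{Frobenius form} is a non-zero symmetric bilinear form with $(uv, w) = (u, vw)$ for all $u, v, w \in A$.

\subsection{Code algebras}

\begin{definition}[\cite{CMR}]
The \emph{code algebra} $A_C$ has basis $t_1, \dots, t_n$ and $e^\beta$, for $\beta \in C^*$. For $i \in \supp(\beta)$ and $\gamma \in C^* \setminus \{\beta, \beta^c\}$, we set
\[
t_i e^\beta = a_{i,\beta} e^\beta, \qquad e^\beta e^\gamma = b_{\beta,\gamma} e^{\beta+\gamma}, \qquad (e^\beta)^2 = \sum_{j \in \supp(\beta)} c_{j,\beta} t_j ,
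\]
where $b_{\beta,\gamma} = b_{\gamma,\beta}$. Each $t_i$ is idempotent, and all other products of basis vectors vanish. The algebra is \emph{non-degenerate} if $C^* \neq \emptyset$, no coordinate vanishes on $C$, and all the parameters are non-zero.
\end{definition}

Our code algebras are always non-degenerate. Fix $\alpha \in C^*$ and put $d := |\alpha|$ and $t_\alpha := \sum_{i \in \supp(\alpha)} t_i$. Suppose that $d \neq 0$ in $\F$ and that $a_{i,\alpha} = a_\alpha$ and $c_{i,\alpha} = c_\alpha$ do not depend on $i$. A \emph{small idempotent} is an element
\[
e = \lambda t_\alpha + \mu e^\alpha, \qquad \text{where } \lambda = \frac{1}{2 a_\alpha d} \text{ and } \mu^2 = \frac{\lambda - \lambda^2}{c_\alpha} \neq 0 .
\]

We quote two results, which are needed only in Section \ref{sec:examples}. The parameters are \emph{constant} if each of the three families takes a single value.

\begin{proposition}\label{quoted}
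Let $A_C$ be a non-degenerate code algebra.
\begin{enumerate}
\item[$1.$] \cite[Theorem 1]{CMR} If $|C| > 4$, then $A_C$ is simple.
\item[$2.$] \cite[Theorem 5.1]{CM19} Suppose that $C$ is projective and spanned by the set $S$ of conjugates of $\alpha$, that the parameters are constant, and that $\lambda t_\alpha + \mu e^\alpha$ is a semisimple small idempotent. Then the elements $\lambda t_\beta \pm \mu e^\beta$, for $\beta \in S$, generate $A_C$.
\end{enumerate}
\end{proposition}

\section{Eigenvectors and labellings}\label{sec:eigen}

In this section and the next two, $e$ is a semisimple small idempotent of $A = A_C$. The decomposition below is that of \cite[Proposition 3.5]{CM19}; we check that it holds for arbitrary parameters. Let $C^\sharp := C \setminus C_0$. For $\beta \in C^\sharp$, put
\[
V_\beta := \langle e^\beta, e^{\alpha+\beta} \rangle, \qquad s_\beta := \sum_{i \in \alpha \cap \beta} a_{i,\beta}.
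\]
Also put $u := 2\mu c_\alpha t_\alpha - e^\alpha$.

\begin{lemma}\label{pieces}
We have $\lambda \neq \frac32$. Each $V_\beta$ is the sum of two eigenlines $W_\beta^+$ and $W_\beta^-$ with distinct eigenvalues, and neither line contains $e^\beta$ or $e^{\alpha+\beta}$. The algebra is the direct sum of the subspaces in Table $\ref{tab:pieces}$.
\end{lemma}

\begin{table}[!htb]
\centering
\begin{tabular}{l|l|l}
Piece & Spanned by & Eigenvalue \\ \hline
$E$ & $e$ & $1$ \\
$Z$ & $e^{\alpha^c}$ and $t_i$, for $i \notin \supp(\alpha)$ & $0$ \\
$L$ & $t_i - t_j$, for $i, j \in \supp(\alpha)$ & $\lambda$ \\
$Y$ & $u$ & $\lambda - \frac12$ \\
$W_\beta^\pm$, for $\{\beta, \alpha+\beta\} \subseteq C^\sharp$ & an eigenvector in $V_\beta$ & see (\ref{matrix})
\end{tabular}
\vspace{4pt}
\caption{The pieces of a small idempotent}\label{tab:pieces}
\end{table}

\begin{proof}
As $d \neq 0$ in $\F$, the algebra is the direct sum of $Z$, $L$, $\langle t_\alpha, e^\alpha \rangle$ and the distinct planes $V_\beta$. The map $\ad_e$ is $0$ on $Z$ and $\lambda$ on $L$. On $\langle t_\alpha, e^\alpha \rangle$ and $V_\beta$ it has the matrices
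\begin{equation}\label{matrix}
\begin{pmatrix} \lambda & \mu c_\alpha \\ \mu a_\alpha d & \frac12 \end{pmatrix}
\qquad \text{and} \qquad
\begin{pmatrix} \lambda s_\beta & \mu b_{\alpha,\alpha+\beta} \\ \mu b_{\alpha,\beta} & \lambda s_{\alpha+\beta} \end{pmatrix}.
\end{equation}
Both are diagonalisable and have non-zero off-diagonal entries. So each has two distinct eigenvalues, and no basis vector is an eigenvector. Finally, $eu = (\lambda - \frac12)u$ by direct calculation, and the first matrix has trace $\lambda + \frac12$. Its eigenvalues are therefore $1$ and $\lambda - \frac12$, whence $\lambda \neq \frac32$.
\end{proof}

We call the non-zero subspaces in Table \ref{tab:pieces} the \emph{pieces}. Thus $L$ is omitted when $d = 1$. The piece $Z$ is always present, because $\alpha \neq \1$.

\begin{definition}\label{labelling}
A \emph{labelling} assigns a label to each piece, in such a way that pieces with the same label have the same eigenvalue. Its parts are the sums of the pieces with a given label. For $\beta \in C^\sharp$, let $\Sigma_\beta$ be the set of labels of $W_\beta^\pm$. For $\beta \in C_0$, let $\Sigma_\beta$ be the set of labels of $E$, $Z$, $L$ and $Y$. Define
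\[
K := \langle \beta + \gamma : \beta, \gamma \in C,\ \Sigma_\beta \cap \Sigma_\gamma \neq \emptyset \rangle .
\]
\end{definition}

Observe that $C_0 \leq K$. Labelling each piece by its eigenvalue gives the eigenspace decomposition and the subcode $K$ of the introduction.

\section{The finest grading}\label{sec:finest}

Fix a labelling, and let $\Gamma$ be its finest grading group. A \emph{lift} of a permutation $\sigma \in \Aut(C)$ is an automorphism of $A$ of the form $t_i \mapsto t_{i\sigma}$, $e^\beta \mapsto x_\beta e^{\beta\sigma}$, with $x_\beta \in \F^\times$. The following result contains Theorem \ref{A}.

\begin{theorem}\label{finest}
We have $\Gamma \cong C/K \times \Z_2$ in the following two cases, and $\Gamma \cong C/K$ in all others.
\begin{enumerate}
\item[$1.$] $d = 1$, $C = \{\0, \1, \alpha, \alpha^c\}$ and $\lambda = -\frac12$.
\item[$2.$] $d = 2$, and the transposition $\sigma$ of $\supp(\alpha)$ lies in $\Aut(C)$ and has a lift which is a scalar on each part.
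\end{enumerate}
\end{theorem}

Consider a grading by an abelian group $T$. The pieces $E$ and $Z$ contain non-zero idempotents, so they have degree $1$. We call the grading \emph{standard} if $Y$ and $L$ have degree $1$ too. We first describe the standard gradings, and then examine how a grading can fail to be standard.

\begin{lemma}\label{standard}
The standard $T$-gradings correspond bijectively to the homomorphisms $g \colon C \to T$ which are trivial on $K$. Under this correspondence, $e^\beta$ has degree $g(\beta)$.
\end{lemma}
\begin{proof}
In a standard grading, $e^\alpha$, $e^{\alpha^c}$ and all the $t_i$ have degree $1$. Let $\beta \in C^\sharp$ and $i \in \supp(\alpha)$. Exactly one of $\beta$ and $\alpha + \beta$ is supported at $i$, so the only eigenlines of $\ad_{t_i}$ in $V_\beta$ are $\langle e^\beta \rangle$ and $\langle e^{\alpha+\beta} \rangle$. By Lemma \ref{pieces}, $t_i W_\beta^+$ has non-zero projection to $W_\beta^-$. Hence $V_\beta$ is homogeneous, of degree $g(\beta)$ say. Put $g(\beta) := 1$ for $\beta \in C_0$.

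Let $\beta, \gamma \in C^*$. By non-degeneracy, $g(\beta)^2 = 1$, and $g(\beta + \gamma) = g(\beta) g(\gamma)$ if $\gamma \neq \beta, \beta^c$. If $\1 \in C$ and $\beta \in C^\sharp$, then
\[
g(\beta^c) = g(\alpha^c)\, g(\alpha + \beta) = g(\beta),
\]
and $g(\beta^c) = g(\beta)$ also holds for $\beta \in C_0$. These identities show that $g$ is a homomorphism. Pieces with the same label have the same degree, so $g$ is trivial on $K$.

Conversely, given $g$, we grade the algebra by placing $t_i$ in degree $1$ and $e^\beta$ in degree $g(\beta)$. Every piece is homogeneous since $C_0 \leq K$, and then every part is homogeneous by the definition of $K$.
\end{proof}

\begin{lemma}\label{degL}
If $d \geq 2$, then $\gr(Y) = 1$ and $\gr(L)^2 = 1$. If $d > 2$, then $\gr(L) = 1$.
\end{lemma}
\begin{proof}
For distinct $i, j \in \supp(\alpha)$, the idempotent $(t_i - t_j)^2 = t_i + t_j$ is homogeneous of degree $\gr(L)^2$, so this degree is $1$. If $k$ is a third element of $\supp(\alpha)$, then $t_i = (t_i - t_j)(t_i - t_k)$ has degree $1$. As $i$ was arbitrary, $\gr(L) = 1$ when $d > 2$. In both cases $t_\alpha$ has degree $1$, and so does $u \in \langle e, t_\alpha \rangle$.
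\end{proof}

\begin{lemma}\label{degY}
If $d = 1$ and $\gr(Y) \neq 1$, then case $1$ of Theorem $\ref{finest}$ holds.
\end{lemma}
\begin{proof}
Suppose that $\beta \in C^\sharp$. The map $\ad_u$ preserves $V_\beta$ and changes degrees. So it has zero diagonal with respect to $W_\beta^+ \oplus W_\beta^-$, and its trace on $V_\beta$ is $0$. In the basis $e^\beta, e^{\alpha+\beta}$, the same trace is $2\mu c_\alpha (s_\beta + s_{\alpha+\beta})$. Since $d = 1$, exactly one of $s_\beta$ and $s_{\alpha+\beta}$ is non-zero, a contradiction. Thus $C = C_0$, and non-degeneracy forces $C = \{\0, \1, \alpha, \alpha^c\}$.

Now consider
\[
u^2 = (4\mu^2 c_\alpha^2 + c_\alpha) t_\alpha - 4 \mu c_\alpha a_\alpha e^\alpha \in E \oplus Y .
\]
Its degree is $\gr(Y)^2 \neq \gr(Y)$, so it lies in $E$. Using $2 \lambda a_\alpha = 1$, we see that $u^2 \in E$ if and only if $4\mu^2 c_\alpha + 3 = 0$, that is, $(2\lambda - 3)(2\lambda + 1) = 0$. By Lemma \ref{pieces}, $\lambda = -\frac12$.
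\end{proof}

\begin{lemma}\label{degW}
If $\gr(Y) = 1$, then $\gr(W_\beta^\pm)^2 = 1$ for all $\beta \in C^\sharp$.
\end{lemma}
\begin{proof}
The line $W_\beta^\pm$ is spanned by some $w = x e^\beta + e^{\alpha+\beta}$ with $x \neq 0$. The coefficient of $e^\alpha$ in $w^2$ is $2 x b_{\beta,\alpha+\beta} \neq 0$. So $w^2$ has non-zero projection to $E$ or to $Y$, and both have degree $1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{finest}$]
In case 1 we have $K = C$. The pieces $E$, $Z$ and $Y$ have the distinct eigenvalues $1$, $0$ and $-1$, so they are the parts. Here $Z$ is a subalgebra annihilating $E \oplus Y$, while $EY = Y$ and $u^2 = 4 c_\alpha e$. Hence $\Gamma \cong \Z_2$.

Assume that case 1 does not hold, and apply the lemmas to the finest grading. By Lemmas \ref{degL}, \ref{degY} and \ref{degW}, $\gr(Y) = 1$ and all the generators of $\Gamma$ square to $1$. So $\Gamma$ is an elementary abelian $2$-group. Let $z := \gr(L)$, with $z := 1$ if $d = 1$. The gradings which factor through $\Gamma / \langle z \rangle$ are exactly the standard ones, so $\Gamma / \langle z \rangle \cong C/K$ by Lemma \ref{standard}. It remains to show that $z \neq 1$ precisely in case 2.

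In case 2, the scalars by which the lift acts define an $\F^\times$-grading with $\gr(L) = -1$, and so $z \neq 1$. Conversely, suppose that $z \neq 1$. Then $d = 2$ by Lemma \ref{degL}. A character $\Gamma \to \{\pm 1\}$ with $z \mapsto -1$ gives an automorphism $\tau$ which is a scalar on each part. It fixes $E \oplus Y \oplus Z$ pointwise and negates $L$, so $\tau(t_i) = t_{i\sigma}$ for all $i$.

Let $\beta \in C^\sharp$. Then $\tau(e^\beta)$ lies in $V_\beta$ and is an eigenvector for every $\ad_{t_i}$, so it is a multiple of $e^\gamma$ for some $\gamma \in \{\beta, \alpha + \beta\}$. Moreover, $t_{i\sigma} e^\gamma \neq 0$ if and only if $t_i e^\beta \neq 0$, whence $\gamma = \beta\sigma$. As $\sigma$ fixes the words of $C_0$ and $\tau$ fixes $e^\alpha$ and $e^{\alpha^c}$, we conclude that $\sigma \in \Aut(C)$ and that $\tau$ is a lift of it.
\end{proof}

\section{Regular structure parameters}\label{sec:regular}

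We now specialise to the setting of \cite{CM19}, where $K$ depends only on the code. The \emph{weight partition} $p(\beta)$ is the unordered pair $(|\alpha \cap \beta|, d - |\alpha \cap \beta|)$.

\begin{definition}\label{regular}
The parameters are \emph{$\alpha$-regular} if all the $a_{i,\beta}$ are equal to one value $a$, each $c_{i,\beta} = c_\beta$ is independent of $i$, and $b_{\alpha,\beta}$ depends only on $p(\beta)$. By (\ref{matrix}), the two eigenvalues on $V_\beta$ then depend only on $p(\beta)$. The \emph{partition labelling} gives each of $E$, $Z$, $L$ and $Y$ a label of its own, and labels $W_\beta^\pm$ by the pair consisting of $p(\beta)$ and its eigenvalue.
\end{definition}

The hypotheses of \cite[Theorem 6.1]{CM19} imply $\alpha$-regularity, and the partition labelling is the one used there. Throughout this section, $C$ is projective, the parameters are $\alpha$-regular, and $\Gamma$ and $K$ refer to the partition labelling. The group $\Gamma(e)$ is a quotient of $\Gamma$, and the two agree when distinct labels have distinct eigenvalues.

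For any code $D$ containing $\1$, define $D_0$ as in Theorem \ref{B}.

\begin{lemma}\label{KD}
If $d \geq 2$ and $D = \proj_\alpha(C)$, then $C/K \cong D/D_0$.
\end{lemma}
\begin{proof}
The subcode $K$ is spanned by $C_0$ and the sums $\beta + \gamma$ with $\beta, \gamma \in C^\sharp$ and $p(\beta) = p(\gamma)$. The projections $x$ and $y$ of such a pair satisfy $|x| = |y|$ or $|x| = |y + \1|$, so $\proj_\alpha(K) \leq D_0$. Conversely, two distinct words of $D$ of equal weight are non-constant, so their preimages lie in $C^\sharp$ and have the same weight partition. Since also $\alpha \in K$, we get $\proj_\alpha(K) = D_0$.

By projectivity, some $\gamma \in C$ has non-constant projection. If $\proj_\alpha(\beta) = \0$, then $\gamma$ and $\beta + \gamma$ lie in $C^\sharp$ and have the same weight partition, so $\beta \in K$. Thus $K$ is the full preimage of $D_0$.
\end{proof}

\subsection{$|\alpha| = 1$}

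All words have the same weight partition, so $K$ is spanned by $C_0$ and the sums of two words of $C^\sharp$. Hence $C/K \cong \Z_2$ if $|C : C_0| = 2$, and $C/K$ is trivial otherwise. For $C = \F_2^n$, Theorem \ref{finest} shows that $\Gamma \cong \Z_2$ if $n = 3$, or if $n = 2$ and $a = -1$, and that $\Gamma$ is trivial otherwise. So the gradings found in \cite{CM19} for this weight are the finest ones.

\subsection{$|\alpha| = 2$}

Here $D = \F_2^2$ and $D_0 = \{\0, \1\}$. Call $\beta$ \emph{even} or \emph{odd} according to the parity of $|\alpha \cap \beta|$, so that $K$ consists of the even words. The transposition $\sigma$ of $\supp(\alpha)$ fixes the even words and adds $\alpha$ to the odd ones. The codes in the next result are all the projective codes spanned by the conjugates of a word of weight two \cite[Section 6.2]{CM19}.

\begin{proposition}\label{weight2}
Let $C$ be a direct sum of $r$ even weight codes of length $m \geq 3$. Then $\Gamma \cong \Z_2 \times \Z_2$ if
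\begin{equation}\label{invariant}
b_{\beta\sigma, \gamma\sigma} = b_{\beta,\gamma} \quad \text{and} \quad c_{\beta\sigma} = c_\beta
\end{equation}
whenever these parameters are defined, and $\Gamma \cong \Z_2$ otherwise.
\end{proposition}
\begin{proof}
Let $\pi$ be the linear map $t_i \mapsto t_{i\sigma}$, $e^\beta \mapsto e^{\beta\sigma}$. It is an automorphism if and only if (\ref{invariant}) holds. For odd $\beta$, the eigenvectors in $V_\beta$ are $e^\beta \pm e^{\alpha+\beta}$, with eigenvalues $\frac14 \pm \mu b_{\alpha,\beta}$. So $\pi$ is $-1$ on $L$ and on one of the two parts for the partition $(1,1)$, and it is the identity on all other parts. By Theorem \ref{finest}, (\ref{invariant}) implies that $\Gamma \cong \Z_2 \times \Z_2$.

Conversely, suppose that $\sigma$ has a lift $\tau$ which is a scalar on each part. The scalars form a grading, so they are $\pm 1$, and they are $1$ on $E$, $Y$ and $Z$. For odd $\beta$, the map $\tau$ sends $e^\beta$ into $\langle e^{\alpha+\beta} \rangle$, so it has opposite signs on the two parts for $(1,1)$. After composing, if necessary, with the automorphism which negates all the odd $e^\beta$, we may assume that $\tau = \pi$ on these parts.

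For even $\gamma \in C^\sharp$, the vector $e^\gamma$ is an eigenvector of $\tau$ with non-zero projection to both lines $W_\gamma^\pm$. So $\tau$ is a single sign $\eta$ on the parts for $(0,2)$, if there are any. The dimension of $K/C_0$ is $r(m-1) - 2$ for odd $m$ and $r(m-1) - 3$ for even $m$, and this is never $1$. Hence either $C^\sharp$ has no even words, or it contains three even words $\gamma$, $\gamma'$ and $\gamma + \gamma'$. In the second case $\eta^2 = \eta$, so $\eta = 1$. Thus $\tau = \pi$ and (\ref{invariant}) holds.
\end{proof}

\begin{example}
The sufficient condition in \cite[Proposition 5.10]{CM19} requires $b_{\beta,\gamma} = b_{\alpha+\beta,\gamma}$ for odd $\beta$ and arbitrary $\gamma$. It is not necessary. Take the even weight code of length $7$, with $a$ and $c$ constant. Let $b_{\beta,\gamma} = -1$ if $|\beta| = |\gamma| = 4$ and $|\beta \cap \gamma| = 3$, and $b_{\beta,\gamma} = 1$ otherwise. Then (\ref{invariant}) holds for every $\alpha$ of weight two. However, $b_{\beta,\gamma} \neq b_{\alpha+\beta,\gamma}$ when $\alpha$, $\beta$ and $\gamma$ have supports $\{1,2\}$, $\{1,3,4,5\}$ and $\{1,3,4,6\}$.
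\end{example}

\subsection{$|\alpha| > 2$}

Theorem \ref{finest} and Lemma \ref{KD} give $\Gamma \cong D/D_0$. A subcode of codimension one contains $D_0$ exactly when it contains $\1$ and is a union of weight sets, so we recover the criterion of \cite{CM19}. To bound the size of the quotient we use the classical formula for the second moment of the weights. For a word $x$ of length $d$, put
\[
\delta(x) := \sum_{i=1}^d (-1)^{x_i} = d - 2|x| \in \Z .
\]

\begin{proposition}\label{bound}
Let $D$ be a projective code of length $d$ containing $\1$, and let $N = |D/D_0|$. Then $d \geq \frac23 (N-1)(2N-1)$.
\end{proposition}
\begin{proof}
The coordinate functions are distinct, so
\[
\sum_{x \in D} \delta(x)^2 = \sum_{i,j} \sum_{x \in D} (-1)^{x_i + x_j} = d\,|D| .
\]
If $|\delta(x)| = |\delta(y)|$, then $|x| = |y|$ or $|x| = |y + \1|$, and so $x + y \in D_0$. Therefore the minima of $|\delta|$ on the $N$ cosets of $D_0$ are distinct non-negative integers. They all have the parity of $d$. Averaging $\delta^2$ over $D$ gives
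\[
d \geq \frac1N \sum_{j=0}^{N-1} (2j)^2 = \tfrac23 (N-1)(2N-1). \qedhere
\]
\end{proof}

Together with Proposition \ref{weight2}, this proves Theorem \ref{B}.

\section{Axial algebras and examples}\label{sec:examples}

We first show that every projective code $D$ containing $\1$ comes from an axial algebra, and then construct codes with $D/D_0$ large.

\subsection{Extending a code}

\begin{theorem}\label{extend}
Let $D$ be a projective code of length $d > 2$ containing $\1$. There is a projective code $C$ of length $2d$, spanned by the conjugates of a word $\alpha$, with $\proj_\alpha(C) = D$. For suitable constant real parameters, $A_C$ is simple, has a positive definite Frobenius form, and is generated by conjugate small idempotents $e$ which are primitive axes with $\Gamma(e) \cong D/D_0$.
\end{theorem}
\begin{proof}
Take the Plotkin sum of $D$ and the repetition code,
\[
C := \{ (x \mid x + \epsilon \1) : x \in D,\ \epsilon \in \F_2 \}, \qquad \alpha := (\1 \mid \0).
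\]
Clearly $\proj_\alpha(C) = D$ and no coordinate vanishes on $C$. Coordinates in different halves are separated by $\alpha$, and coordinates in the same half by some $(x \mid x)$, so $C$ is projective. For $y \in D$, interchange the coordinates $i$ and $d + i$ for all $i \in \supp(y)$. This fixes $(x \mid x)$ and sends $(x \mid x + \1)$ to $(x + y \mid x + y + \1)$. Hence all the words with $\epsilon = 1$ are conjugate to $\alpha$, and these span $C$.

Let $\F = \mathbb{R}$ and $\lambda = \frac{1}{2d}$, and take $a = b = 1$ and $c = \lambda - \lambda^2 > 0$. Then $e = \lambda t_\alpha + e^\alpha$ is a small idempotent. Make the standard basis orthogonal, with $(t_i, t_i) = 1$ and $(e^\beta, e^\beta) = c$. On basis vectors, $(v_1 v_2, v_3)$ is non-zero only for the triples
\[
\{t_i, t_i, t_i\}, \qquad \{t_i, e^\beta, e^\beta\} \text{ with } i \in \supp(\beta), \qquad \{e^\beta, e^\gamma, e^{\beta+\gamma}\},
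\]
where its values are $1$, $c$ and $c$, regardless of the order. So we have a positive definite Frobenius form. In particular, $\ad_e$ is self-adjoint and $e$ is semisimple.

By (\ref{matrix}), the eigenvalues on $V_\beta$ are
\[
\frac14 \pm \sqrt{1 + \left( \frac{d - 2|\alpha \cap \beta|}{4d} \right)^2 } .
\]
Each of them determines $p(\beta)$. They lie outside the interval $(-\frac34, \frac54)$, which contains the four distinct numbers $1$, $0$, $\lambda$ and $\lambda - \frac12$. Thus $e$ is primitive and its eigenspaces are the parts of the partition labelling. By Theorem \ref{B}, $\Gamma(e) \cong D/D_0$.

By Proposition \ref{quoted}, $A_C$ is simple and is generated by the $\lambda t_\beta \pm e^\beta$ with $\beta$ conjugate to $\alpha$. These idempotents are conjugate, since $\Aut(C)$ and the sign changes $e^\beta \mapsto (-1)^{\beta_i} e^\beta$ act on $A_C$ by automorphisms.
\end{proof}

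\subsection{Codes with a large quotient}

We want the weight of a word to determine $k$ independent linear functions of it. It is enough to control the weights modulo a power of two. We do so by joining subspaces along common points and deleting those points, in the manner of the sunflower constructions of projective divisible codes (see \cite{HHKKW}).

Fix integers $s \geq 3$, $m_0 \geq 0$ and $m_1, \dots, m_k \geq 1$. Let $U := \F_2^s$ and $M := 2^s$, and choose a non-zero $v \in U$. Take disjoint index sets $I_0, \dots, I_k$ with $|I_i| = m_i$, and let $I$ be their union. Put $Q_l := \{0\}$ for $l \in I_0$, and $Q_l := \{0, v\}$ for the other $l \in I$. The coordinates of our code are the pairs $(l, q)$ with $l \in I$ and $q \in U \setminus Q_l$.

Consider the tuples $(\epsilon, y, (f_l)_{l \in I})$, where $\epsilon \in \F_2$, $y \in \F_2^k$, and the $f_l$ are linear functionals on $U$ such that
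\[
f_l(v) = y_i \qquad \text{for } l \in I_i,\ 1 \leq i \leq k .
\]
These tuples form a vector space, and each gives a word $x$ with $x_{(l,q)} := \epsilon + f_l(q)$. Let $D$ be the code of all these words. Finally, put
\[
R := m_0 + 2(m_1 + \dots + m_k), \qquad j(y) := \sum_{i \in \supp(y)} m_i .
\]

\begin{lemma}\label{sunflower}
The code $D$ is projective, contains $\1$, and has length $|I| M - R$. The map $x \mapsto y$ is a well-defined linear surjection $D \to \F_2^k$ which sends $\1$ to $\0$. Moreover,
\begin{equation}\label{congruence}
\delta(x) \equiv \pm (R - 2 j(y)) \pmod M .
\end{equation}
\end{lemma}
\begin{proof}
The length is clear. An affine function on $U$ which vanishes at $M - 2 > M/2$ points is zero, so a word determines its tuple. Every $y$ occurs, and $\1$ comes from the tuple whose only non-zero entry is $\epsilon$.

Any single $f_l$ may be prescribed freely, so $D$ separates $(l,q)$ from $(l,q')$ when $q \neq q'$. Since $q$ lies outside the subspace $Q_l$, we may also choose $f_l$ to vanish on $Q_l$ with $f_l(q) = 1$, and take all the other entries of the tuple to be zero. This separates $(l,q)$ from every $(l',q')$ with $l' \neq l$. So $D$ is projective.

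For each $l$, the sum of $(-1)^{\epsilon + f_l(q)}$ over all $q \in U$ is $0$ or $\pm M$. The sum over $Q_l$ is $(-1)^\epsilon$ if $l \in I_0$. If $l \in I_i$ with $i \geq 1$, it is $2(-1)^\epsilon$ when $y_i = 0$, and $0$ when $y_i = 1$. Hence $\delta(x) \equiv -(-1)^\epsilon (R - 2j(y))$ modulo $M$.
\end{proof}

If the weight of $x$ determines $y$, then $D_0$ lies in the kernel of $x \mapsto y$, and so $|D/D_0| \geq 2^k$. We give two choices of the $m_i$ for which this happens.

\begin{proposition}\label{sharp}
Let $N = 2^k$ with $k \geq 1$.
\begin{enumerate}
\item[$1.$] There is a projective code $D \ni \1$ of length $2(N-1)(2N-1)$ with $|D/D_0| = N$. No projective code of this length containing $\1$ has a larger quotient.
\item[$2.$] For every $d \geq 320 N^2$, there is a projective code $D \ni \1$ of length $d$ with $|D/D_0| \geq N$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first part, take $M = 4N$, $m_0 = 0$ and $m_i = 2^{i-1}$ for $i \geq 1$. The length is $(N-1)(4N-2)$. As $y$ varies, $R - 2j(y)$ takes each of the values $0, 2, \dots, 2N-2$ once. These are distinct up to sign modulo $4N$, so the weight determines $y$ by (\ref{congruence}). Thus $|D/D_0| \geq N$. By Proposition \ref{bound}, a quotient of order at least $2N$ requires length at least
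\[
\tfrac23 (2N-1)(4N-1) > 2(N-1)(2N-1).
\]

For the second part, take $M = 16N$. Let $r$ be the residue of $-d$ modulo $8N$, with $0 \leq r < 8N$. If $r \neq 0$, choose $h$ such that $2^h$ occurs in the binary expansion of $r$; otherwise put $h := 0$. Let $m_1, \dots, m_k$ be distinct elements of
\[
\{1, 2, 4, \dots, 2^{k+1}\} \setminus \{2^{h-1}, 2^h\} .
\]
Their sum is less than $4N$, and $j(y)$ determines $y$. Choose $0 \leq m_0 < M$ so that $R \equiv -d \pmod M$. The code of Lemma \ref{sunflower} then has length congruent to $d$ modulo $M$ and less than $20N \cdot 16N \leq d$.

Bring the length up to $d$ by taking the direct sum with copies of the first order Reed--Muller code of length $M$, that is, the code of all affine functions on $U$. Call the result $D$, and define $y$ from the first summand. Then $D$ is projective and contains $\1$, and (\ref{congruence}) still holds.

Suppose that two words of $D$ have the same weight, and let $j, j' < 4N$ be their values of $j(y)$. By (\ref{congruence}), either $j \equiv j'$ or $j + j' \equiv R$ modulo $8N$. So either $j = j'$ or $j + j' = r$. Neither $2^{h-1}$ nor $2^h$ occurs in the binary expansion of $j$ or $j'$, so $2^h$ does not occur in that of $j + j'$. Hence $j + j' = r$ is possible only if $r = 0$, and then $j = j' = 0$. In all cases the weight determines $y$.
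\end{proof}

\begin{proof}[Proof of Theorem $\ref{C}$]
By Theorems \ref{B} and \ref{extend}, $\rho(d)$ is the largest dimension of $D/D_0$ among the projective codes $D \ni \1$ of length $d$. The assertions for $d = 2(2^k-1)(2^{k+1}-1)$ follow from Theorem \ref{extend} and the first part of Proposition \ref{sharp}.

Now let $d > 2$ be arbitrary. Since $\frac23 (N-1)(2N-1) \geq \frac12 N^2$ for $N \geq 2$, Proposition \ref{bound} gives $4^{\rho(d)} \leq 2d$, which is the upper bound. The second part of Proposition \ref{sharp}, with $k = \rho(d) + 1$, shows that $d < 1280 \cdot 4^{\rho(d)}$, which gives the lower bound.
\end{proof}

\begin{example}
The groups $\Z_2^2$, $\Z_2^3$ and $\Z_2^4$ occur for $|\alpha| = 42$, $210$ and $930$, respectively. For $|\alpha| > 2$, Theorem \ref{B} excludes them below $14$, $70$ and $310$. We do not determine the exact least weight for each rank.
\end{example}

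\section{Gradings by arbitrary abelian groups}\label{sec:abelian}

We now prove Theorem \ref{D}. The restriction in the presence of a form comes from the familiar symmetry which a non-degenerate Frobenius form imposes on a fusion law.

\begin{proposition}\label{frobenius}
If $e$ is a semisimple idempotent in a simple algebra $A$ with a Frobenius form, then $\Gamma(e)$ is an elementary abelian $2$-group.
\end{proposition}
\begin{proof}
The radical of the form is a proper ideal, so it is zero. The eigenspaces of $e$ are pairwise orthogonal, and hence each is non-degenerate. Thus $z \in x \star y$ if and only if $(A_x A_y, A_z) \neq 0$, and this condition is symmetric in $x$, $y$ and $z$. The annihilator of $A$ is an ideal not containing $e$, so it is zero too. Hence for each eigenvalue $x$ there are $y$ and $z$ with $z \in x \star y$. Then $g_x g_y = g_z$ and $g_x g_z = g_y$, so $g_x^2 = 1$.
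\end{proof}

\subsection{A family of algebras}

As in \cite{DPSV}, the grading will come from the isotypic components of a group fixing the axis. We must choose the product so that the eigenspaces refine these components and admit no finer grading.

Write $T \cong \Z_{n_1} \times \dots \times \Z_{n_r}$, with $r \geq 1$ and $n_i \geq 1$. By Dirichlet's theorem, there are primes $p_i \equiv 1 \pmod{n_i}$ with $p_i > n_i + 2$. Let $H_i \leq \F_{p_i}^\times$ have order $n_i$. Then $H := \prod H_i$ acts coordinatewise on $V := \prod \F_{p_i}$, and its character group $H^*$ is isomorphic to $T$.

Let $\cP$ be the affine space of symmetric $H$-invariant functions $b \colon V \times V \to \mathbb{C}$ such that
\[
\sum_{x \in V} b_z(x) = 1 \quad \text{for all } z \in V, \qquad \text{where } b_z(x) := b(x, z-x).
\]
It contains the constant function $1/|V|$. For $b \in \cP$, let $A = A(b)$ have basis $e^x$, for $x \in V$, and product
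\[
e^x e^y := b(x,y)\, e^{x+y} .
\]
Identifying $\sum v(x) e^x$ with the function $v$, we have
\begin{equation}\label{product}
(v v')(z) = \sum_{x \in V} b_z(x)\, v(x)\, v'(z-x).
\end{equation}
So $e := \sum_x e^x$ is an idempotent. Each character $\zeta$ of $V$ gives an automorphism $e^x \mapsto \zeta(x) e^x$, and the images of $e$ under these automorphisms form a basis of $A$.

For $\chi \in H^*$, let $A^\chi$ consist of the $v$ with $v(hx) = \chi(h) v(x)$ for all $h \in H$ and $x \in V$. By (\ref{product}), $A = \bigoplus A^\chi$ is an $H^*$-grading, and $e$ has trivial degree. The space $A^\chi$ has a basis with one vector $v_O$, of support $O$, for each $H$-orbit $O$ whose point stabiliser lies in $\ker \chi$. For trivial $\chi$ we take $v_O$ to be the indicator function of $O$.

\begin{proposition}\label{generic}
There is some $b \in \cP$ with all of the following properties.
\begin{enumerate}
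\item[$1.$] $b(x,y) \neq 0$ for all $x, y \in V$.
\item[$2.$] The form $\tr(\ad_v \ad_{v'})$ is non-degenerate and $\tr(\ad_{e^0}) \neq 0$.
\item[$3.$] $b(0,x) \neq b(0,y)$ whenever $x$ and $y$ lie in different $H$-orbits.
\item[$4.$] For each $\chi \in H^*$, the matrix of $\ad_e$ on $A^\chi$ in the basis $(v_O)$ has no zero entry.
\item[$5.$] $A^\chi A^\psi \neq 0$ for all $\chi, \psi \in H^*$.
\item[$6.$] The map $\ad_e$ has $|V|$ distinct eigenvalues.
\end{enumerate}
\end{proposition}

We need two lemmas. Observe first that an element of $\cP$ is specified by choosing $b_z$ independently for one $z$ in each $H$-orbit. The only constraints are that $b_z$ has sum $1$ and is invariant under $x \mapsto z - x$ and under the stabiliser $H_z$.

\begin{lemma}\label{rows}
Let $\phi \colon V \to \mathbb{C}$ be $H_z$-invariant, and suppose that $\phi(x) + \phi(z-x) \neq 0$ for some $x$. Then $\sum_x b_z(x) \phi(x) \neq 0$ for some $b \in \cP$.
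\end{lemma}
\begin{proof}
Consider the space of functions on $V$ invariant under $H_z$ and $x \mapsto z - x$. The possible $b_z$ form an affine hyperplane in it which misses the origin, so they span it. This space contains the complex conjugate of $\phi(x) + \phi(z-x)$, whose pairing with $\phi$ is $\frac12 \sum_x |\phi(x) + \phi(z-x)|^2 \neq 0$.
\end{proof}

\begin{lemma}\label{simplespectrum}
For some $b \in \cP$, the map $\ad_e$ has $|V|$ distinct eigenvalues.
\end{lemma}
\begin{proof}
First let $V = \F_p$. Take $\kappa \in \mathbb{C}$ and a function $m \colon \F_p \to \mathbb{C}$ with $m(s) = m(1-s)$ and $\sum_s m(s) = 1$. For $z \neq 0$, put $b_z(x) := m(x/z)$. Put $b_0(x) := \kappa$ for $x \neq 0$, and $b_0(0) := 1 - (p-1)\kappa$. This defines an $\F_p^\times$-invariant element of $\cP$.

The non-trivial characters $\omega$ of $\F_p^\times$, extended by $\omega(0) = 0$, form a basis of $A$ together with $e$ and $e^0$. By (\ref{product}),
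\[
e \omega = \nu_\omega\, \omega \qquad \text{and} \qquad e\, e^0 = m(0)\, e + \nu_0\, e^0,
\]
where $\nu_\omega := \sum_s m(s) \omega(s)$ and $\nu_0 := 1 - (p-1)\kappa - m(0)$. So the $p$ characteristic roots of $\ad_e$ are $1$, $\nu_0$ and the $\nu_\omega$. We claim that, as functions of $(m, \kappa)$, they are non-zero and pairwise non-proportional.

Only $\nu_0$ depends on $\kappa$. The other roots are the pairings of $m$ with the constant function $1$ and with the functions $\frac12 \phi_\omega$, where $\phi_\omega(s) := \omega(s) + \omega(1-s)$. The possible $m$ span the space of functions invariant under $s \mapsto 1-s$, so it suffices to prove the claim for $1$ and the $\phi_\omega$. We have $\phi_\omega(0) = 1$ and $\sum_s \phi_\omega(s) = 0$. Hence $\phi_\omega$ is not constant, and if $\phi_\omega$ and $\phi_{\omega'}$ are proportional, then they are equal. In that case, $s = \frac12$ gives $\omega(2) = \omega'(2)$, and then $s = 2$ gives $\omega(-1) = \omega'(-1)$. Since
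\[
\phi_\omega(j+1) = \omega(j+1) + \omega(-1)\omega(j),
\]
induction on $j$ yields $\omega = \omega'$. This proves the claim.

In general, choose such a function for each factor $\F_{p_i}$, and let $b \in \cP$ be their product. Then $A$ and $\ad_e$ are tensor products. The characteristic roots of $\ad_e$ are the products of one root from each factor. The factors have independent parameters, so by the claim these $|V|$ products are distinct polynomials in the parameters. At a suitable point they take distinct values.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{generic}$]
Each property follows from the non-vanishing of finitely many polynomial functions on the affine space $\cP$. So it suffices to show that each of these polynomials is non-zero somewhere. For property 6 the polynomial is a discriminant, and we use Lemma \ref{simplespectrum}.

Properties 1 and 2 hold for the constant function $b$. Indeed, then $\tr(\ad_{e^0}) = 1$, and $\tr(\ad_{e^x} \ad_{e^y})$ is non-zero exactly when $x + y = 0$.

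For property 3, note that $b_z$ may be chosen to be constant, or to be supported on $\{0, z\}$. So $b(0,z) = b_z(0)$ takes at least two values, and the choices for different orbits are independent.

For property 4, let $v_O$ and $v_{O'}$ be basis vectors of $A^\chi$, and let $z \in O'$. We need $(e v_O)(z) = \sum_x b_z(x) v_O(x)$ to be non-zero for some $b$. Since $H_z \leq \ker \chi$, Lemma \ref{rows} applies unless $v_O(z - x) = -v_O(x)$ for all $x$. This is impossible for trivial $\chi$. For non-trivial $\chi$, there is $h \in H$ with $hz \neq z$. We would have $z - O = O$, hence also $hz - O = O$, and so $O$ would be invariant under translation by $hz - z \neq 0$. Then $O$ would project onto some $\F_{p_i}$. But the projection of $O$ is $\{0\}$ or a coset of $H_i$, a contradiction.

For property 5, let $x = (1, \dots, 1)$. Since $p_i > n_i + 2$, we may choose $y \in V$ with $y_i \notin H_i \cup \{0, -1\}$ for all $i$. Then $x$, $y$ and $z := x + y$ have trivial stabilisers, and $Hx \neq Hy$. Take $v \in A^\chi$ with support $Hx$ and $v' \in A^\psi$ with support $Hy$, and put $\phi(w) := v(w) v'(z-w)$. Then $\phi(x) \neq 0 = \phi(z-x)$. By Lemma \ref{rows} and (\ref{product}), $(vv')(z) \neq 0$ for some $b$.
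\end{proof}

\subsection{Proof of Theorem \ref{D}}

Choose $b$ as in Proposition \ref{generic}. By property 6, $e$ is a primitive axis. Its conjugates span $A$, so $A$ is an axial algebra.

Let $J$ be a non-zero ideal, and take $v \in J$ and $x \in V$ with $v(x) \neq 0$. By property 1, the coefficient of $e^0$ in $v e^{-x}$ is non-zero. By property 3, the coordinate projection onto $\langle e^0 \rangle$ is a polynomial in $\ad_{e^0}$. So $e^0 \in J$, and then $J = A$ by property 1. Thus $A$ is simple.

The map $\ad_e$ preserves each $A^\chi$ and has one-dimensional eigenspaces, so every eigenspace lies in some $A^\chi$. Hence the fusion law of $e$ is $H^*$-graded. We show that this grading is the finest.

By property 2, there is a unique $w \in A$ with $\tr(\ad_w \ad_v) = \tr(\ad_v)$ for all $v \in A$, and $w \neq 0$. In any abelian group grading of $A$, a homogeneous $v$ of non-trivial degree has $\tr(\ad_v) = 0$, and the trace form pairs each degree only with its inverse. So $w$ is homogeneous of trivial degree. Applying this to the $V$-grading $A = \bigoplus \langle e^x \rangle$, we find that $w$ is a multiple of $e^0$. Therefore $e^0$ has trivial degree in every grading.

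Now take any grading of the fusion law of $e$, and let $\pi$ be the projection onto one of its homogeneous components. It is a polynomial in $\ad_e$, so it preserves each $A^\chi$ and commutes with $\ad_e$. By the last paragraph, it also commutes with $\ad_{e^0}$. Since $e^0 v_O = b(0,x) v_O$ for $x \in O$, property 3 shows that $\pi$ is diagonal on $A^\chi$ in the basis $(v_O)$. By property 4, it is then a scalar on $A^\chi$. So each $A^\chi$ is homogeneous, and by property 5 its degree depends homomorphically on $\chi$. Every grading therefore factors uniquely through $H^*$, and $\Gamma(e) \cong H^* \cong T$.

It remains to consider Frobenius forms. By Proposition \ref{frobenius}, the condition on $T$ is necessary. If $T \cong \Z_2^k$ with $k \geq 1$, we complexify the algebra of Theorem \ref{C}. This does not change the fusion law, and the algebra remains simple by Proposition \ref{quoted}. For trivial $T$ we take the algebra $\mathbb{C}$. \qed

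\end{document}
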